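\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Unk}{\operatorname{Unk}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\anch}{\mathfrak{A}}
\newcommand{\free}{\mathfrak{F}}
\newcommand{\bdd}{\partial}

\begin{document}

\title[Half-disks and the Goeritz group]{Half-disks and the genus $g+1$ Goeritz group of a genus $g$ handlebody}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Scharlemann found $4g+1$ generators for the Goeritz group of the once-stabilized Heegaard splitting of a genus $g$ handlebody. We give a short proof that they generate. It consists of one outermost arc induction, applied to pairs of parallelism disks for a common arc.
\end{abstract}

\maketitle

\section{Introduction}

Goeritz \cite{Go} found generators for the group of automorphisms of the genus $2$ Heegaard splitting of $S^3$, and Powell \cite{Po} proposed generators in every genus. Powell's argument was incomplete \cite{Sc1}; a proof of his statement has recently been announced by Iguchi \cite{Ig2}. In 2011 Scharlemann \cite{Sc2} settled the first case of the corresponding problem for handlebodies. See \cite{Jo}, \cite{Ig1} for subsequent work on once-stabilized splittings of closed manifolds.

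Let $\Sigma$ be a genus $g+1$ Heegaard surface in a handlebody $H$ of genus $g \geq 1$. The {\em Goeritz group} $G(H,\Sigma)$ is the kernel of $\pi_0\Diff(H,\Sigma) \to \pi_0\Diff(H)$. The surface $\Sigma$ is a copy of $\bdd H$ tubed along an unknotted arc, so motions of that arc give elements of $G(H,\Sigma)$. In an {\em anchored} motion one end of the arc stays fixed, and the arc avoids a given complete system of meridian disks $\Delta = E_1 \cup \dots \cup E_g$. In a {\em freewheeling} motion the arc carries a given parallelism disk $E_0$ around $H$ and back to itself. Precise definitions are in Section \ref{sect:gens}.

\begin{thm}[Scharlemann] \label{thm:main}
The $2g$ generators of the anchored subgroup $\anch_{\{E_1,\dots,E_g\}}$ and the $2g+1$ generators of the freewheeling subgroup $\free_{E_0}$ together generate $G(H,\Sigma)$.
\end{thm}

Two proofs appear in \cite{Sc2}, and we know of no others. The first shows that the subgroup generated is independent of $E_0$, then that it is independent of $\Delta$ (by connecting any two meridian systems through disk replacements), and finally that it is the whole group. The second deforms a motion until the arc never meets $\Delta$ in more than one point, and then analyzes such ``width one'' motions case by case. In both, the description of the anchored subgroup rests on the Smale conjecture \cite{Ha}. The passage from arcs to Heegaard surfaces uses \cite{JM} and a homotopy equivalence whose proof occupies an appendix.

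Here we study pairs of parallelism disks for the same arc. Call two such disks equivalent if they differ by a product of the proposed generators. The useful observation is that equivalence is preserved when the pair moves, {\em even if the common arc passes through $\Delta$}. In the usual outermost arc surgery along $\Delta$, the piece of disk that is discarded and the piece that replaces it form just such a pair, and once pushed to the correct side of $\Delta$ they form a simpler pair. So a single induction (Proposition \ref{prop:main}) suffices. The meridian system never changes, and no motion has to be put in general position. The passage to $G(H,\Sigma)$, in Section \ref{sect:goeritz}, uses only standard facts about isotopy classes. Neither the Smale conjecture nor \cite{JM} is needed.

Several ingredients are not new. The setting of arcs and parallelism disks is Scharlemann's, and Lemmas \ref{lemma:base} and \ref{lemma:both}(1) reprove facts from \cite[Lemmas 3.1 and 5.2]{Sc2}. The closest earlier argument is \cite[Proposition 4.4]{Sc2}, which bounds width by splitting a motion along an arc outermost in $\Delta$. A similar splitting of eyeglass twists is noted in \cite[Section 2]{FS}. Earlier, Bellingeri and Cattabriga \cite{BC} used intersections of parallelism disks to obtain an infinite generating set for the analogous group with any number of arcs.

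\section{Moving an unknotted arc} \label{sect:gens}

We work in the smooth category, round corners as usual, and use the isotopy extension theorem freely. A {\em half-disk} (a parallelism disk, in \cite{Sc2}) is an embedded disk $E \subset H$, transverse to $\bdd H$, whose boundary is the union of two arcs: its {\em base} $E \cap \bdd H$, and its {\em edge} $e(E)$, which is properly embedded in $H$. An arc is {\em unknotted} if it is the edge of a half-disk, and $\Unk(I,H)$ is the space of unparameterized unknotted arcs. A path $p$ of half-disks gives a path $e(p)$ in $\Unk(I,H)$.

Identify $H - \Delta$ with a round ball from whose boundary $2g$ disjoint closed disks have been deleted, and put $P = \bdd H - \Delta$. Let $E_0 \subset H - \Delta$ be a small flat half-disk whose edge $I_0$ is a straight chord, with ends $x_0, x_1 \in P$. The arc $I_0$ is the basepoint of $\Unk(I,H)$.

If $\gamma$ is a loop in $P - x_0$ based at $x_1$, the chords from $x_0$ to $\gamma(t)$ form a loop of unknotted arcs. This defines a homomorphism
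$$\pi_1(P - x_0, x_1) \to \pi_1(\Unk(I,H)),$$
whose image is the {\em anchored subgroup} $\anch = \anch_{\{E_1,\dots,E_g\}}$. The domain is free on $2g$ loops, one around each deleted disk, and their images are the $2g$ generators of $\anch$. (In \cite{Sc2} these motions in $H - \Delta$ are specified by the paths of the endpoints. Chords give explicit representatives.)

The {\em freewheeling subgroup} $\free = \free_{E_0}$ consists of the classes of the loops $e(p)$, where $p$ is a loop of half-disks based at $E_0$. It contains the {\em rotor} $\rho_0$, which gives $E_0$ a half turn, exchanging $x_0$ and $x_1$. It also contains elements $\rho_1, \dots, \rho_{2g}$ that carry $E_0$ around $2g$ loops generating $\pi_1(\bdd H)$.

\begin{lemma} \label{lemma:shrink}
Any two half-disks are isotopic, and if both miss $\Delta$ they are isotopic in $H - \Delta$. The group $\free$ is generated by $\rho_0, \dots, \rho_{2g}$.
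\end{lemma}

\begin{proof}
Consider half-disks parameterized by the upper half of the unit disk. Shrinking toward the origin and then straightening deforms any compact family of these to a family of small standard half-disks, each determined by the midpoint of its base and the direction of the base there. So the space of parameterized half-disks is weakly equivalent to the unit tangent bundle of $\bdd H$, and the space of those missing $\Delta$ to the unit tangent bundle of $P$. Both bundles are connected.

A loop of half-disks at $E_0$, followed by the rotor if necessary, returns $E_0$ with its original orientation, and so lifts to a loop of parameterized half-disks. The fundamental group of the unit tangent bundle of $\bdd H$ is generated by the fiber, which gives $\rho_0^2$, and lifts of generators of $\pi_1(\bdd H)$, which give $\rho_1, \dots, \rho_{2g}$ up to powers of $\rho_0$.
\end{proof}

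\begin{lemma} \label{lemma:base}
Two half-disks with the same edge $J$ and the same base are isotopic through half-disks with edge $J$.
\end{lemma}

\begin{proof}
The exterior $V$ of $J$ is a handlebody. Let $A \subset \bdd V$ be the annulus surrounding $J$, and $\mu$ its core. The half-disks meet $V$ in two disks whose boundaries agree outside $A$ and cross $A$ in one spanning arc each. The spanning arcs differ by some number $k$ of twists, so $k\mu = 0$ in $H_1(V)$. Since $\mu$ crosses either disk once, $k = 0$. Hence the two boundaries can be made equal, and then the disks are isotopic because $V$ is irreducible.
\end{proof}

\section{Half-disks with a common edge} \label{sect:pairs}

Let $\Gamma \subset \pi_1(\Unk(I,H))$ be the subgroup generated by $\anch$ and $\free$. In this section we prove:

\begin{thm} \label{thm:arcs}
$\Gamma = \pi_1(\Unk(I,H))$.
\end{thm}

\begin{defin}
Let $E$ and $F$ be half-disks with the same edge; they may intersect in any way. Choose paths of half-disks $p$ from $E_0$ to $E$ and $q$ from $E_0$ to $F$. Write $E \sim F$ if the loop $e(p) * \overline{e(q)}$ represents an element of $\Gamma$, where the bar denotes reversal.
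\end{defin}

The paths exist by Lemma \ref{lemma:shrink}. Changing them multiplies the loop on the left and right by elements of $\free \subset \Gamma$, so the choice does not matter. Since $\Gamma$ is a group, $\sim$ is an equivalence relation.

\begin{lemma} \label{lemma:move}
Let $D_t$ and $D'_t$, $0 \leq t \leq 1$, be paths of half-disks with $e(D_t) = e(D'_t)$ for all $t$. If $D_0 \sim D'_0$ then $D_1 \sim D'_1$. In particular, an isotopy of a half-disk that keeps its edge in place does not change its equivalence class.
\end{lemma}

\begin{proof}
Append the two given paths to $p$ and $q$. This inserts into the loop $e(p) * \overline{e(q)}$ a path followed by its reverse, and so does not change its class. For the last statement take $D'_t = D_0$ for all $t$.
\end{proof}

\begin{lemma} \label{lemma:ball}
If half-disks $E, F \subset H - \Delta$ have the same edge, then $E \sim F$.
\end{lemma}

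\begin{proof}
By Lemma \ref{lemma:shrink}, an ambient isotopy supported in $H - \Delta$ carries $F$ to $E_0$. So by Lemma \ref{lemma:move} we may assume $F = E_0$. The bases $\alpha_0$ of $E_0$ and $\alpha$ of $E$ are then arcs in $P$ from $x_0$ to $x_1$. Shrink $\alpha_0$ toward $x_0$, turn it about $x_0$, and stretch it along $\alpha$. This extends to an isotopy of $\bdd H$ that fixes $x_0$, carries $\alpha_0$ to $\alpha$, and moves $x_1$ around a loop $\gamma$ in $P - x_0$. Extend it further to an isotopy $f_t$ of $H$ for which $f_t(I_0)$ is the chord from $x_0$ to $\gamma(t)$.

The loop $f_t(I_0)$ represents an element of $\anch$, so $f_1(E_0) \sim E_0$. Also $f_1(E_0)$ has the same edge and base as $E$, so $f_1(E_0) \sim E$ by Lemmas \ref{lemma:base} and \ref{lemma:move}.
\end{proof}

\begin{prop} \label{prop:main}
If half-disks $E$ and $F$ have the same edge $J$, and $J$ misses $\Delta$, then $E \sim F$.
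\end{prop}

\begin{proof}
Make $E$ and $F$ transverse to $\Delta$, keeping $J$ fixed. We induct on the number of components $n = |E \cap \Delta| + |F \cap \Delta|$, for all $J$ at once. The case $n = 0$ is Lemma \ref{lemma:ball}, so by symmetry suppose that $E$ meets $\Delta$. If $E \cap \Delta$ contains circles, take one innermost in $\Delta$. Since $H$ is irreducible, an isotopy of $E$ rel boundary removes it and lowers $n$. So suppose that $E \cap \Delta$ consists of arcs. Their ends lie on the base of $E$.

Let $\beta$ be one of these arcs that is outermost in $\Delta$, cutting off a half-disk $\delta \subset \Delta$ with $\delta \cap E = \beta$. Thicken $\delta = \delta \times \{0\}$ to a product $\delta \times [-1,1]$ that meets $\Delta$ in $\delta$, meets $E$ in $\beta \times [-1,1]$, and whose levels $\delta_t = \delta \times \{t\}$ are half-disks with edges $\beta \times \{t\}$. The arc $\beta \times \{t\}$ also cuts off a half-disk $D_t$ from $E$, on the side away from $J$. Thus $D_t$ and $\delta_t$ have the same edge. Choose the sign of $t$ so that $D_{-1} \subset D_1$, and let $R \subset E$ be the rectangle between $\beta \times \{1\}$ and $J$. Then $E = D_1 \cup R$, and $\beta$ lies in neither $D_{-1}$ nor $R$.

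The half-disk $\delta_{-1}$ misses $\Delta$, and $D_{-1}$ meets $\Delta$ in fewer arcs than $E$ does. So by induction
$$D_{-1} \sim \delta_{-1}.$$
Now move this pair. First let $t$ increase from $-1$ to $1$, so that the common edge passes through $\Delta$. Then push the common edge across $R$ to $J$, adding the part of $R$ it has swept out to both half-disks. They remain embedded, since $D_1$ and $\delta_1$ each meet $R$ only in $\beta \times \{1\}$. Lemma \ref{lemma:move} gives
$$E = D_1 \cup R \ \sim\ \delta_1 \cup R.$$
Finally, $\delta_1 \cup R$ has edge $J$ and meets $\Delta$ in fewer arcs than $E$ does, so $\delta_1 \cup R \sim F$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arcs}]
Extend a given loop in $\Unk(I,H)$ to an ambient isotopy $f_t$ of $H$. The half-disks $f_1(E_0)$ and $E_0$ both have edge $I_0$, so they are equivalent by Proposition \ref{prop:main}. With $p(t) = f_t(E_0)$ and $q$ constant, this says that the given loop represents an element of $\Gamma$.
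\end{proof}

\section{Passage to the Goeritz group} \label{sect:goeritz}

The surface $\Sigma$ divides $H$ into a handlebody $H_1$ and a compression body $H_2$. Heegaard splittings of a handlebody are standard \cite{ST}, so we may take $H_2$ to be a regular neighborhood of $K = \bdd H \cup I_0$. That is, $H_2$ is a collar $\bdd H \times [0,1]$ with a $1$-handle attached to $\bdd H \times \{1\}$, and $I_0$ is the core of the handle extended by two vertical arcs. Let $C$ be the cocore of the handle.

A loop in $\Unk(I,H)$ extends to an ambient isotopy $f_t$ of $H$. By uniqueness of regular neighborhoods we can arrange that $f_1(H_2) = H_2$, and then $f_1$ represents an element of $G(H,\Sigma)$.

\begin{thm} \label{thm:onto}
This construction defines a surjective homomorphism $\pi_1(\Unk(I,H)) \to G(H,\Sigma)$.
\end{thm}

The kernel is computed in \cite[Theorem 5.1]{Sc2}, but it plays no part in Theorem \ref{thm:main}. We use three standard facts, in which $S$ is a closed orientable surface of positive genus.

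\begin{enumerate}
\item[(a)] Every non-separating properly embedded disk in $H_2$ is isotopic to $C$ \cite[Lemma 3.3]{IJK}.
\item[(b)] A diffeomorphism of $S \times [0,1]$ that preserves $S \times \{1\}$ is isotopic, rel $S \times \{1\}$, to a product $\phi \times \mathrm{id}$ \cite[Lemma 3.5]{Wa}. A diffeomorphism of the $3$-ball that is the identity on the boundary is isotopic to the identity rel boundary \cite{Ce}.
\item[(c)] Homotopic diffeomorphisms of $S$ are isotopic \cite[Section 1.4]{FM}.
\end{enumerate}

\begin{lemma} \label{lemma:both}
Let $h \in \Diff(H,\Sigma)$.
\begin{enumerate}
\item $h$ is isotopic in $\Diff(H,\Sigma)$ to a diffeomorphism preserving $I_0$.
\item If $h$ preserves $I_0$ and is isotopic to the identity in $\Diff(H,I_0)$, then it is isotopic to the identity in $\Diff(H,\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $h$ preserves $H_2$, the side of $\Sigma$ containing $\bdd H$.

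(1) By (a), isotope $h$ to preserve $C$, and then to preserve the $1$-handle and its core. By (b), make $h$ a product on $\bdd H \times [0,1]$ without changing it on $\bdd H \times \{1\}$. It now preserves the pair of vertical arcs as well.

(2) Let $h_t$ be the given isotopy, and write $W = H_2 - K \cong \Sigma \times [0,1)$. Each $h_t$ preserves $K$. So by compactness a level surface $\Sigma' \subset W$ close enough to $K$ satisfies $h_t(\Sigma') \subset W$ for all $t$, and $h|\Sigma'$ is homotopic in $W$ to the inclusion. Since $h(W) = W$ and both $\Sigma'$ and $\Sigma$ are deformation retracts of $W$, it follows that $h|\Sigma$ is homotopic to the identity of $\Sigma$.

By (c), isotope $h$ to be the identity on $\Sigma$. Since $H_1$ and $H_2$ are irreducible, we can also make it the identity on $C$ and on a complete system of meridian disks of $H_1$. Cutting along $\Sigma$ and these disks leaves a copy of $\bdd H \times [0,1]$ and a ball, and (b) finishes the proof.
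\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onto}]
By isotopy extension with parameters, the class of $f_1$ in $\pi_0\Diff(H,I_0)$ depends only on the homotopy class of the loop. By Lemma \ref{lemma:both}(2), so does its class in $G(H,\Sigma)$. Concatenation of loops corresponds to composition of diffeomorphisms, read from left to right, so the map is a homomorphism.

By Lemma \ref{lemma:both}(1), any element of $G(H,\Sigma)$ has a representative $h$ with $h(I_0) = I_0$. By definition of $G(H,\Sigma)$ there is an isotopy $f_t$ of $H$ from the identity to $h$. The loop $f_t(I_0)$ maps to the given element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lemma:shrink} and Theorem \ref{thm:arcs}, the $2g$ generators of $\anch$ together with $\rho_0, \dots, \rho_{2g}$ generate $\pi_1(\Unk(I,H))$. By Theorem \ref{thm:onto}, their images generate $G(H,\Sigma)$.
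\end{proof}

\end{document}
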